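\documentclass[12pt]{amsart}
\usepackage{amsmath, amssymb, amsthm, mathtools}
\usepackage[margin=2.5cm]{geometry}

\newcommand{\N}{\mathbb{N}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\PN}{\operatorname{P}(\N)}
\newcommand{\roth}{[\N]^{\infty}}
\newcommand{\Fin}{\mathrm{Fin}}
\newcommand{\fp}{\mathfrak{p}}
\newcommand{\fb}{\mathfrak{b}}
\newcommand{\cU}{\mathcal{U}}
\newcommand{\cA}{\mathcal{A}}
\newcommand{\Cp}{\operatorname{C}}
\newcommand{\Bp}{\operatorname{B}}
\newcommand{\sub}{\subseteq}
\newcommand{\as}{\subseteq^*}
\newcommand{\sm}{\setminus}
\newcommand{\sset}[2]{\{\,#1 : #2\,\}}
\newcommand{\smallbinom}[2]{{\begin{psmallmatrix}#1\\ #2\end{psmallmatrix}}}
\newcommand{\GNga}{\smallbinom{\Omega}{\Gamma}}
\newcommand{\ctblga}{\smallbinom{\Omega_{\mathrm{ctbl}}}{\Gamma}}
\newcommand{\borga}{\smallbinom{\Omega_{\mathrm{Bor}}}{\Gamma}}

\newtheorem{thm}{Theorem}
\newtheorem{lem}[thm]{Lemma}
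\newtheorem{cor}[thm]{Corollary}
\theoremstyle{remark}
\newtheorem{rem}[thm]{Remark}

\title[Towers and strong sequential separability]
{Unbounded towers and strong sequential separability, via pressing down}
\author{Claude}
\date{Autonomous unpublished manuscript}

\subjclass[2020]{54D20, 54C35, 03E17}
\keywords{Unbounded tower, $\gamma$-set, Michael line, pressing down,
strong sequential separability}

\begin{document}

\begin{abstract}
Osipov, Szewczak, and Tsaban answered a question of Gartside, Lo, and Marsh
about function spaces by determining covering properties of unbounded towers
in the real line and the Michael line.
We give a short proof of their theorem, including the Orenshtein--Tsaban
Theorem on $\gamma$-sets.
After a pressing down argument, the required $\gamma$-cover is obtained as a
single pseudointersection.
\end{abstract}

\maketitle

\section{Introduction}

We simplify the proof of a theorem of Osipov, Szewczak, and
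Tsaban~\cite[Theorem~10]{ost}.

All spaces are assumed to be Tychonoff.
The continuous functions and the Borel functions from a space $X$ to $\R$
form subspaces $\Cp(X)$ and $\Bp(X)$ of the product $\R^X$.
Call a set \emph{sequentially dense} in a space if the limits of its
convergent sequences exhaust the space.
A space is \emph{Fr\'echet--Urysohn} if every subset is sequentially dense in
its closure. It is \emph{strongly sequentially separable} if it is separable
and all its countable dense subsets are sequentially dense.

Gartside, Lo, and Marsh~\cite[Problem~19]{glm} asked whether, consistently,
$\Cp(X)$ can be strongly sequentially separable when $\Cp(X)$ is not
Fr\'echet--Urysohn and $\R^X$ is not strongly sequentially separable.
The Osipov--Szewczak--Tsaban Theorem (Theorem~\ref{thm:main} below) provides
such a space $X$: an unbounded tower together with the finite sets, in the
topology of the Michael line.

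The hard part of the theorem is to extract $\gamma$-covers from countable open
$\omega$-covers of this space.
For the real line topology, this was done by Orenshtein and
Tsaban~\cite[Theorem~3.6]{ot}, refining a construction of Galvin and
Miller~\cite{gami}.
A simpler proof, due to Tsaban, applies to both
topologies~\cite[Theorem~6]{ost}.
It constructs a sequence of $\gamma$-covers of growing initial segments of the
tower, thins out each of them using the Galvin--Miller Lemma and a
characterization of unboundedness by omitted intervals, and then diagonalizes
the sequence by a dominating function.
Przybylska~\cite{prz} extended this argument to the generalized towers of
Szewczak and W\l{}udecka~\cite{sw}.
Tsaban~\cite[Section~8]{omission} later revisited the real line case, in a
treatment based on omission of intervals and a theorem of Jordan~\cite{jordan}.

Our proof uses no intermediate $\gamma$-covers, no interval partitions, and no
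diagonalization of covers.
We show that a single element of the tower determines a directed refinement of
the given cover, of cardinality less than $\fp$ (Lemma~\ref{lem:key}).
The definition of $\fp$ then gives a $\gamma$-cover of the entire space at once.
The only results quoted in the proof of Theorem~\ref{thm:main} are that $\fb$
is regular and uncountable, and the Pressing Down Lemma.

\section{From function spaces to covers}\label{sec:covers}

We use the terminology of Osipov, Szewczak, and Tsaban.
In particular, a space $X$ is never a member of a cover of $X$.
A cover $\cU$ of $X$ is an \emph{$\omega$-cover} if every finite set $E\sub X$
has a superset in $\cU$. Such a cover is necessarily infinite.
An infinite cover $\cU$ is a \emph{$\gamma$-cover} if the family
$\sset{U\in\cU}{x\notin U}$ is finite for every point $x\in X$.
The space $X$ satisfies
\begin{itemize}
\item $\GNga$, if every open $\omega$-cover contains a $\gamma$-cover;
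\item $\ctblga$, if every countable open $\omega$-cover contains a
$\gamma$-cover;
\item $\borga$, if every countable Borel $\omega$-cover contains a
$\gamma$-cover.
\end{itemize}

If a space satisfies $\ctblga$, then each coarser second countable topology
satisfies $\GNga$.
Indeed, an open $\omega$-cover in the coarser topology contains a countable
$\omega$-cover: for each finite union of basic open sets that has a superset
in the cover, keep one such superset.

Two known results translate these properties to function spaces.
They are needed only for Corollary~\ref{cor:functions}.
Gerlits and Nagy~\cite[Theorem~2]{gn} showed that $\Cp(X)$ is
Fr\'echet--Urysohn exactly when $X$ satisfies $\GNga$.
By Gartside, Lo, and Marsh~\cite[Theorem~16]{glm}, $\Cp(X)$ is strongly
sequentially separable exactly when coarser second countable topologies on $X$
exist and all of them satisfy $\GNga$.

\section{Towers and their covers}

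Let $\N=\{0,1,\dotsc\}$. Intervals $[0,k)$ are taken in $\N$.
Write $\PN=\roth\cup\Fin$, where $\roth$ consists of the infinite sets and
$\Fin$ of the finite ones.
In the \emph{Cantor topology}, a basic neighborhood of a point $s\in\PN$
consists of the sets that agree with $s$ on an interval $[0,m)$.
This makes $\PN$ a copy of the Cantor set in the real line.
Declaring, in addition, all points of $\roth$ to be isolated, we obtain the
\emph{Michael line}.

The notation $a\as b$ means that $a\sm b$ is finite.
A family in $\roth$ is \emph{centered} if any finitely many of its members have
infinite intersection. A set $a\in\roth$ is a \emph{pseudointersection} of the
family if $a\as b$ for every member $b$.
The cardinal $\fp$ is the least size of a centered family without a
pseudointersection.

For $x\in\roth$, let $x(0)<x(1)<\dotsb$ list the elements of $x$.
A set $Y\sub\roth$ is \emph{bounded} if there is a function $b\colon\N\to\N$
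such that each $x\in Y$ satisfies $x(n)\le b(n)$ for all large enough $n$.
The least size $\fb$ of an unbounded set is a regular uncountable
cardinal~\cite[Theorem~3.1]{vD}.
An \emph{unbounded tower} is an unbounded set
$\sset{x_\alpha}{\alpha<\fb}\sub\roth$ with $x_\beta\as x_\alpha$ whenever
$\alpha<\beta$. Such a set is centered, and has cardinality $\fb$.

For the rest of the paper, $T$ is an unbounded tower of cardinality $\fp$.
Thus $\fp=\fb$, and we write
\[
T=\sset{x_\alpha}{\alpha<\fp},\qquad X:=T\cup\Fin.
\]

\begin{thm}[Osipov--Szewczak--Tsaban]\label{thm:ctbl}
In the Michael line topology, the space $X$ satisfies $\ctblga$.
\end{thm}

The proof rests on two lemmas.
The first is a form of Rothberger's classical concentration
argument~\cite{roth}.

\begin{lem}[Folklore]\label{lem:closure}
For each cofinal set $S\sub\fp$, the closure of $\sset{x_\alpha}{\alpha\in S}$
in the Cantor space contains an element of $\Fin$.
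\end{lem}

\begin{proof}
Otherwise, the closure is a compact subset of $\roth$.
On this set, each continuous map $x\mapsto x(n)$ is bounded by a number $b(n)$.
Given $\beta<\fp$, take $\alpha\in S$ above $\beta$.
For all $n\ge|x_\alpha\sm x_\beta|$, we have
$x_\beta(n)\le x_\alpha(2n)\le b(2n)$.
Thus, the set $T$ is bounded, a contradiction.
\end{proof}

Fodor's \emph{Pressing Down Lemma}~\cite{fodor} will be used in the following
form: if $\kappa$ is a regular uncountable cardinal and $f(\alpha)<\alpha$ for
all $0<\alpha<\kappa$, then $f$ is constant on a set of cardinality $\kappa$.

For an ordinal $\alpha<\fp$, a finite set $F\sub\alpha$, and a number $k\in\N$,
let
\[
A_\alpha(F,k):=\sset{x_\beta}{\beta\in F}\cup
\sset{x\in X}{x\sub x_\alpha\cup[0,k)}.
\]

\begin{lem}\label{lem:key}
Let $\cU$ be an open $\omega$-cover of $X$ in the Michael line topology.
There is an ordinal $\alpha<\fp$ such that, for all finite $F\sub\alpha$ and
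all $k\in\N$, the set $A_\alpha(F,k)$ has a superset in $\cU$.
\end{lem}

\begin{proof}
Assume not. For each $\alpha<\fp$, choose a set $A_\alpha(F_\alpha,k_\alpha)$
with no superset in $\cU$.
By the Pressing Down Lemma, the ordinal $\max(F_\alpha\cup\{0\})$ is the same
for $\fp$ many $\alpha$.
For these $\alpha$, there are fewer than $\fp$ possible pairs
$(F_\alpha,k_\alpha)$.
Since $\fp$ is regular, one pair $(F,k)$ is chosen for all $\alpha$ in a
cofinal set $S\sub\fp$.

By Lemma~\ref{lem:closure}, some $s\in\Fin$ is in the closure of
$\sset{x_\alpha}{\alpha\in S}$.
Take a set $U\in\cU$ containing the finitely many points $x_\beta$, for
$\beta\in F$, and the finitely many points $t\sub s\cup[0,k)$.
The set $U$ is a Cantor neighborhood in $X$ of each of these points $t$.
Thus, there is a number $m$ such that, for all $x\in X$:
\[
\text{If }x\cap[0,m)\sub s\cup[0,k),\text{ then }x\in U.
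\]
Pick $\alpha\in S$ with $x_\alpha\cap[0,m)\sub s$.
Then every point $x\in X$ with $x\sub x_\alpha\cup[0,k)$ belongs to $U$.
It follows that $A_\alpha(F,k)\sub U$, a contradiction.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:ctbl}]
Let $\sset{U_n}{n\in\N}$ be an open $\omega$-cover of $X$, listed without
repetitions.
Fix $\alpha$ as in Lemma~\ref{lem:key}, and let $\cA$ be the family of all sets
$A_\alpha(F,k)$.
Then $|\cA|<\fp$, and $\cA$ is \emph{directed}: any two of its members are
contained in a third.
Also, $\bigcup\cA=X$, since each point $x\in X$ either is $x_\beta$ for some
$\beta<\alpha$, or satisfies $x\as x_\alpha$.

For each $A\in\cA$, the set
\[
b_A:=\sset{n\in\N}{A\sub U_n}
\]
is infinite.
Indeed, given $m$, enlarge $A$ within $\cA$ so that it contains, for each
$i\le m$, a point outside $U_i$.
The enlarged set is contained in some $U_n$, and necessarily $n>m$.

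Since $\cA$ is directed, the family $\sset{b_A}{A\in\cA}$ is centered.
Having fewer than $\fp$ members, it has a pseudointersection $a$.
Each set $A\in\cA$ is contained in $U_n$ for all but finitely many $n\in a$.
Thus, $\sset{U_n}{n\in a}$ is a $\gamma$-cover of $X$.
\end{proof}

\section{Towers in the real line and the Michael line}

We can now prove the full theorem~\cite[Theorem~10]{ost}.
Its negative assertions rest on the same obstructions as in the original proof:
a centered family with no pseudointersection (compare~\cite[Lemma~24]{scts}),
and an uncountable closed discrete set.
We exhibit the covers explicitly.

\begin{thm}[Osipov--Szewczak--Tsaban]\label{thm:main}
Let $X=T\cup\Fin$, where $T$ is an unbounded tower of cardinality $\fp$.
\begin{enumerate}
\item In the real line topology, $X$ satisfies $\GNga$ and fails $\borga$.
\item If $\aleph_1<\fp$ then, in the Michael line topology, $X$ satisfies
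$\ctblga$ and fails both $\GNga$ and $\borga$.
\end{enumerate}
\end{thm}

\begin{proof}
Theorem~\ref{thm:ctbl} gives $\ctblga$ in~(2).
The real line topology is coarser and second countable, and thus it satisfies
$\GNga$, as noted in Section~\ref{sec:covers}.

\emph{Failure of $\borga$ in both topologies.}
The sets
\[
B_n:=\sset{x\in X}{n\in x\text{ or }x\sub[0,n)}\qquad(n\in\N)
\]
are closed. They are distinct proper subsets of $X$, since $\{j\}\in B_n$
exactly when $j\le n$.
As $T$ is centered, they form an $\omega$-cover.
Suppose that $\sset{B_n}{n\in a}$ is a $\gamma$-cover.
Then $a$ is a pseudointersection of $T$.
Thus, for some $k$, the infinite set $a\sm[0,k)$ is contained in $x_\alpha$ for
cofinally many $\alpha$.
It is then contained in every element of the Cantor closure of these points
$x_\alpha$, contrary to Lemma~\ref{lem:closure}.

\emph{Failure of $\GNga$ in~(2).}
Take $\aleph_1$ distinct elements of $T$.
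Since $\aleph_1<\fp$, they have a pseudointersection $a$.
For some $k$, the closed set
\[
C:=\sset{x\in X}{a\sm[0,k)\sub x}
\]
is uncountable. All its points are isolated in $X$.
Thus, the sets $(X\sm C)\cup E$, for finite $E\sub C$, form an open
$\omega$-cover with no countable subcover.
It contains no $\gamma$-cover, because every countably infinite subfamily of a
$\gamma$-cover is a cover.
\end{proof}

Under Martin's Axiom and the negation of the Continuum Hypothesis, we have
$\aleph_1<\fp=\fb$, and a tower $T$ as above exists~\cite[Lemma~3.3]{ot}.
We thus recover the answer to the question of Gartside, Lo, and
Marsh~\cite[Corollary~11]{ost}.

\begin{cor}\label{cor:functions}
In the real line topology on $X$, the space $\Cp(X)$ is Fr\'echet--Urysohn.
If $\aleph_1<\fp$ then, in the Michael line topology, $\Cp(X)$ is strongly
sequentially separable but not Fr\'echet--Urysohn.
In both topologies, neither $\Bp(X)$ nor $\R^X$ is strongly sequentially
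separable.
\end{cor}

\begin{proof}
The assertions about $\Cp(X)$ follow from Theorem~\ref{thm:main} and
Section~\ref{sec:covers}.
For the last assertion, we argue as in~\cite[Lemma~2]{ost}.
Let $H$ be the countable set of rational-valued functions on $X$ that depend
only on $x\cap[0,m)$, for some $m$.
Let $D$ consist of the functions that, for some $n$, agree with a member of $H$
on $B_n$ and are equal to $1$ elsewhere.
Then $D$ is a countable subset of $\Bp(X)$. It is dense in $\R^X$, since $H$ is
dense and the sets $B_n$ form an $\omega$-cover.

Suppose that a sequence in $D$, with associated sets $B_{n_0},B_{n_1},\dotsc$,
converges to the zero function.
Then each point of $X$ is in $B_{n_i}$ for all but finitely many $i$.
Since these sets are proper, none occurs infinitely often.
Thus, they form a $\gamma$-cover, which we have seen to be impossible.
\end{proof}

\section{Additional remarks}

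\begin{rem}
The instance of pressing down in Lemma~\ref{lem:key} has a short direct proof.
Suppose that no pair $(F,k)$ is chosen cofinally often.
By regularity, there are ordinals $\beta_0<\beta_1<\dotsb<\fp$ such that no
pair with $F\sub\beta_n$ is chosen at or above $\beta_{n+1}$.
Then no pair can be chosen at $\sup_n\beta_n$.
This standard argument about ordinals is all that remains of the recursive
construction of covers in the proof of~\cite[Theorem~6]{ost}.
\end{rem}

\begin{rem}
The choice of $U$ and $m$ in Lemma~\ref{lem:key} is the step that Galvin and
Miller iterate to prove their lemma~\cite[Lemma~1.2]{gami}. Here it is made
once.
The last paragraph of the proof of Theorem~\ref{thm:ctbl} is the folklore
argument that spaces of cardinality less than $\fp$ satisfy
$\ctblga$~\cite[Lemma~5]{ost}, with the sets $A\in\cA$ in place of points.
Our contribution is Lemma~\ref{lem:key}, which makes that argument available
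for a space of cardinality $\fp$.
\end{rem}

\begin{rem}
The cover in Lemma~\ref{lem:key} need not be countable.
If $\fp=\aleph_1$, the directed family $\cA$ is countable, and thus every open
$\omega$-cover of $X$ contains a countable $\omega$-cover.
By Theorem~\ref{thm:ctbl}, the space $X$ then satisfies $\GNga$ even in the
Michael line topology.
Thus, the hypothesis $\aleph_1<\fp$ in Theorem~\ref{thm:main}(2) is necessary.
\end{rem}

\end{document}
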